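\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\nord}[1]{{:}#1{:}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}

\title{Free field image and critical-level center\\ of the current superalgebra $\widehat{D(2,1;\alpha)}_k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

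\begin{abstract}
The image of the $D(2,1;\alpha)$ current superalgebra in a free field realization is determined at every level. At the critical level, the center is shown to be the joint kernel of three explicit operators which span a copy of $sl_2$. This gives explicit generators, the character, and the dimensions of a minimal generating set of the center. The case $\alpha=1$ disproves a recent conjecture on the center for $osp(2m|2n)$.
\end{abstract}

\section{Introduction}

Current superalgebras with vanishing dual Coxeter number occur in conformal sigma models on supergroups \cite{BZV}. The exceptional family $D(2,1;\alpha)$ is of this type. Its currents were expressed in free fields by Iohara and Koga \cite{IK} and by Chen, Yang, Ding, Feng, Ke, Wu and Zhang \cite{Chen}, within the general scheme of \cite{FF90,Ras}. The paper \cite{Chen} also gives the energy-momentum tensor and three screening currents. Recently Genra, Iwane and Nakatsuka \cite{GIN} proved, for every basic classical superalgebra, that the Wakimoto realization is injective, and that at \emph{generic} level its image is the joint kernel of the screening charges.

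These results do not describe the image at special levels. The most important one is the critical level, here $k=0$, where neither the energy-momentum tensor nor the screening currents of \cite{Chen} exist, and where the current algebra acquires a center. For simple Lie algebras this center is given by the Feigin--Frenkel theorem \cite{FF92,Fre}. No general super analogue is known \cite{MNR}. The center has been determined for $gl(1|1)$ \cite{MM,Ad}, $gl(2|1)$ \cite{AN} and $gl(n|1)$ \cite{AFN}. For $osp(2m|2n)$ there are families of central elements which are conjectured to generate it \cite{MNR,LMZ}. To our knowledge it has not been determined for any exceptional superalgebra.

In this paper we prove the following for all $\alpha\neq0,-1$.
\begin{itemize}
\item At \emph{every} level, the image of the current algebra in the realization with three odd simple roots is the intersection of three explicit subalgebras (Theorem \ref{T1}).
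\item At $k=0$ the center is the algebra of invariants of an explicit $sl_2$ action on the three Cartan fields and their derivatives (Theorem \ref{T2}).
\item The center is isomorphic to the algebra of $SO(3)$-invariant differential polynomials of a vector in $\C^3$. We obtain its generators and character (Theorem \ref{T3}). It follows that \cite[Conjecture 2.4]{MNR} fails for $osp(4|2)$.
\end{itemize}
The same invariant ring was studied by de Boer, Feh\'er and Honecker \cite{BFH} as the classical form of the coset $\widehat{sl}_2\oplus\widehat{sl}_2/\widehat{sl}_2$. Feigin and Semikhatov \cite{FS} obtained that coset from $\widehat{D(2,1;\alpha)}$ by Hamiltonian reduction. Their result, together with the large level limits of \cite{AN}, suggested the form of the answer, but it is not used in the proofs.

\section{$D(2,1;\alpha)$ current algebra}

Let $\fg=D(2,1;\alpha)$ and put $(\sigma_1,\sigma_2,\sigma_3)=(-1-\alpha,1,\alpha)$. These numbers are nonzero and their sum is zero. Throughout, $(i,j,l)$ is a cyclic permutation of $(1,2,3)$.

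The even part of $\fg$ is $sl_2^{\oplus3}$, with Cartan subalgebra $\fh$. The even roots are $\pm2\ve_i$, the odd roots are $\pm\ve_1\pm\ve_2\pm\ve_3$, and the Killing form vanishes \cite{FSS}. We normalize the nondegenerate invariant form so that the $\ve_i$ are orthogonal and $(\ve_i,\ve_i)=\sigma_i/2$. The simple roots used in \cite{Chen} are $\ve_1-\ve_2-\ve_3$, $2\ve_2$, $2\ve_3$. We use instead the three odd simple roots
\begin{equation}
\eta_i=\ve_j+\ve_l-\ve_i,\qquad (\eta_i,\eta_i)=0,\qquad(\eta_j,\eta_l)=\sigma_i .
\end{equation}
The positive roots are then $\eta_i$, $\eta_j+\eta_l=2\ve_i$ and $\eta_1+\eta_2+\eta_3$.

Call a linearly independent set of roots $\Sigma$ \emph{short} if every root in its span is, up to sign, a sum of distinct elements of $\Sigma$. The sets
\begin{equation}\label{bases}
\{\eta_1,\eta_2,\eta_3\},\qquad \{-\eta_j,\,2\ve_i\}
\end{equation}
and their subsets are short. Let $\fg_\Sigma$ be the sum of $\fh$ and the root spaces of the roots in the span of $\Sigma$. For example, $\{\eta_j,\eta_l\}$ and $\{-\eta_j,2\ve_i\}$ define the same subalgebra, which is isomorphic to $gl(2|1)$.

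For $\fa=\fg_\Sigma$ and $k\in\C$, let $V(\fa)$ be the universal affine vertex superalgebra with OPEs
\begin{equation}\label{OPE}
x(z)y(w)\sim\frac{\kappa_\fa(x,y)}{(z-w)^2}+\frac{[x,y](w)}{z-w},
\qquad \kappa_\fa(x,y)=k(x,y)-\tfrac12\str_\fa(\ad x\,\ad y).
\end{equation}
Thus $V(\fg)$ is the $D(2,1;\alpha)$ current algebra of level $k$, and $\pi=V(\fh)$ is the algebra of three free bosonic currents of level $k$. We write $x(z)=\sum x_{(n)}z^{-n-1}$ and denote the translation operator by $\pd$. These algebras are graded by conformal \emph{dimension} and by \emph{weight} in the root lattice.

\section{Free field realization}

We build the realization by removing one simple root at a time. Each step is a parabolic Wakimoto realization \cite{FF90,Fre}. We give the proofs because we need to compare different orders of removal.

Let $\Sigma$ be short and $\nu\in\Sigma$. The coefficient of $\nu$ in a weight, called the $\nu$-degree, defines a decomposition
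\[
\fa=\fg_\Sigma=\fu^-\oplus\fl\oplus\fu
\]
into degrees $-1,0,1$. Here $\fl=\fg_{\Sigma\setminus\nu}$, and $\fu$ is abelian. For each root vector $e_\delta$ of $\fu$ take a pair of free fields with $\beta_\delta(z)\gamma_\delta(w)\sim(z-w)^{-1}$. They have the parity of $\delta$, dimensions $1,0$ and weights $\delta,-\delta$. Let $M_\nu$ be the algebra they generate. Define $\beta(a)$, $a\in\fu$, linearly by $\beta(e_\delta)=\beta_\delta$, and put
\[
J(b)=\sum_\delta\nord{\gamma_\delta\,\beta([e_\delta,b])}\qquad(b\in\fl).
\]

\begin{Lemma}\label{L1}
There is a homomorphism $\rho_\nu:V(\fa)\to W_\nu:=M_\nu\otimes V(\fl)$ such that, for $a\in\fu$, $b\in\fl$ and $c\in\fu^-$,
\begin{align}
\rho_\nu(a)&=\beta(a),\qquad \rho_\nu(b)=b+J(b),\label{rho1}\\
\rho_\nu(c)&=\sum_\delta\Big(\gamma_\delta\,[e_\delta,c]+\tfrac12\,\nord{\gamma_\delta\,J([e_\delta,c])}+\kappa_\fa(e_\delta,c)\,\pd\gamma_\delta\Big).\label{rho2}
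\end{align}
\end{Lemma}

\begin{proof}
Write $\rho=\rho_\nu$. By Wick's theorem the $J(b)$ are $\fl$-currents with central term $-\str_\fu(\ad b\,\ad b')$. This equals $\kappa_\fa(b,b')-\kappa_\fl(b,b')$, because $\fu^-\cong\fu^*$. So (\ref{rho1}) respects the OPEs of $\fl\oplus\fu$.

Up to factorials, the modes $\beta_{\delta(n)}$ with $n\geq0$ are the partial derivatives with respect to $\pd^n\gamma_\delta$. Consider the equations
\begin{equation}\label{grad}
\beta(a)_{(n)}\,\rho(c)=\rho(a_{(n)}c),\qquad a\in\fu,\ n\geq0,
\end{equation}
whose right sides are given by (\ref{rho1}). They are compatible, since $\beta(a')_{(m)}\rho(a_{(n)}c)=\rho(a'_{(m)}a_{(n)}c)$ and the modes $a'_{(m)},a_{(n)}$ supercommute. Euler's formula for homogeneous polynomials then gives (\ref{rho2}) as a solution.

For homogeneous $x,y\in\fa$ and $n\geq0$ put $\Omega_n(x,y)=\rho(x)_{(n)}\rho(y)-\rho(x_{(n)}y)$. By the above and skew-symmetry, this vanishes when $x$ or $y$ is in $\fu$ and when both are in $\fl$. This covers all pairs of total $\nu$-degree $\geq0$. For $a\in\fu$ and $m\geq0$ the commutator formula gives
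\[
\beta(a)_{(m)}\Omega_n(x,y)=\Omega_{m+n}([a,x],y)\pm\delta_{m,0}\,\Omega_n(x,[a,y]).
\]
By descending induction on the total degree the right side is zero, so $\Omega_n(x,y)$ contains no $\gamma$. An element of negative $\nu$-degree containing no $\gamma$ is zero.
\end{proof}

Filter these algebras by giving degree $1$ to the currents, the $\beta$'s and their derivatives, and degree $0$ to the $\gamma$'s and their derivatives. For an affine superspace $X$, let $\cO(X)$ be its coordinate ring, $\cO_\infty(X)$ the ring of differential polynomials in its coordinates, and $\bar X$ the underlying ordinary space. Identifying $\fa^*$ with $\fa$, we have
\[
\gr V(\fa)=\cO_\infty(\fa),\qquad \gr W_\nu=\cO_\infty(X_\nu),\qquad X_\nu=\fu\times(\fl\oplus\fu^-).
\]
By (\ref{rho1})--(\ref{rho2}), the symbol of $\rho_\nu(x)$ at $(\gamma,\xi)\in X_\nu$ is $(\xi,e^{\ad\gamma}x)$. Hence $\gr\rho_\nu$ is the pullback by
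\begin{equation}
\mu_\nu:X_\nu\to\fa,\qquad \mu_\nu(\gamma,\xi)=e^{-\ad\gamma}\xi .
\end{equation}
This is a chart of a parabolic Grothendieck resolution; compare \cite{AFK} for Lie algebras. Its differential at a point of $\bar X_\nu$ is $(u,\xi')\mapsto e^{-\ad\gamma}(\xi'-[u,\xi])$. It is invertible exactly when the $\fl$-component of $\xi$ acts invertibly on $\fu$. We call such points \emph{good}. They form a nonempty principal open set $U_\nu\subset\bar X_\nu$.

\begin{Lemma}\label{L2}
Let $\mu:X\to Y$ be a morphism of affine superspaces whose differential is invertible on a nonempty set $U=\{s\neq0\}\subset\bar X$. Write $\cO_\infty(Y)=\cO(\bar Y)\otimes R$, where $R$ is freely generated by the odd coordinates and by the derivatives of positive order of all coordinates. Then there is an identification
\[
\cO_\infty(X)[s^{-1}]=\cO(U)\otimes R
\]
under which $\mu^*=\bar\mu^*\otimes1$. In particular $\mu^*$ is injective. The identification is compatible with shrinking $U$ and with morphisms $X'\to X$ between such spaces over $Y$.
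\end{Lemma}

\begin{proof}
The map $U\to\bar Y$ is \'etale, and the ideal $I\subset\cO(X)[s^{-1}]$ generated by the odd elements is nilpotent. So the identity of $\cO(U)$ lifts uniquely to a homomorphism of $\cO(\bar Y)$-algebras from $\cO(U)$ to the even part of $\cO(X)[s^{-1}]$. Uniqueness of such lifts gives the stated compatibilities.

The odd block of the Jacobian is invertible. Passing to the $I$-adic associated graded ring shows that the odd coordinates of $Y$ freely generate $\cO(X)[s^{-1}]$ over the lifted $\cO(U)$. Finally, for $n\geq1$ the $n$th derivatives of the coordinates of $Y$ are obtained from those of $X$ by the invertible Jacobian matrix, up to terms in lower derivatives. They may therefore replace them as free generators, successively in $n$.
\end{proof}

Thus $\gr\rho_\nu$ and $\rho_\nu$ are injective. Choose an ordering of $\Sigma$ and apply Lemma \ref{L1} repeatedly. This gives a free field realization
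\begin{equation}
\rho:V(\fa)\hookrightarrow W=M\otimes\pi,
\end{equation}
where $M$ has one pair $(\beta_\delta,\gamma_\delta)$ for each positive root of $\fa$. For $\fa=\fg$ these are three bosonic and four fermionic pairs, as in \cite{Chen}. Let $\fn\subset\fa$ be the span of the positive root vectors.

\begin{Lemma}\label{L3}
Suppose that the weight of $u\in W$ is a combination of $\Sigma$ with coefficients $\leq0$, and that $\rho(e)_{(n)}u=0$ for all $e\in\fn$, $n\geq0$. Then $u\in\pi$.
\end{Lemma}

\begin{proof}
Let $\nu$ be the first root removed. The conditions with $e\in\fu$ say that $u$ contains no $\gamma$ of $M_\nu$. Its $\nu$-degree is $\leq0$, so it contains no $\beta$ of $M_\nu$ either. Hence $u$ lies in the free field algebra of $\fl$ and satisfies the same hypotheses there. Induct on $|\Sigma|$.
\end{proof}

\begin{Lemma}\label{L4}
Let $\rho$ and $\rho'$ come from two orderings of $\Sigma$. There is an isomorphism $\theta:M\to M'$, preserving the gradings and filtrations, with $(\theta\otimes1)\rho=\rho'$.
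\end{Lemma}

\begin{proof}
By (\ref{rho1}), for a positive root $\delta$ the field $\rho(e_\delta)$ is $\beta_\delta$ plus a combination of the $\gamma_{\delta'}\beta_{\delta+\delta'}$. The zero modes make $\fn$ act by derivations on $P=\C[\gamma_\delta]$. The pairing $(x,f)\mapsto(xf)(0)$ between $U(\fn)$ and $P$ is triangular in the monomial bases, with nonzero diagonal. It identifies $P$, as an algebra with $\fn$-action, with the graded dual of $U(\fn)$. This description does not depend on the ordering.

Let $D$ be the vertex superalgebra generated by $\fn$ and $P$ with the following relations: the unit and product of $P$ are the vacuum and the normally ordered product, and
\[
e(z)e'(w)\sim\frac{[e,e'](w)}{z-w},\qquad e(z)f(w)\sim\frac{(ef)(w)}{z-w},\qquad f(z)f'(w)\sim0
\]
for $e,e'\in\fn$ and $f,f'\in P$. These relations hold in $M$. The algebra $D$ is spanned by ordered monomials in the $\pd^ne_\delta$ and $\pd^n\gamma_\delta$. Their images form a basis of $M$, because the symbols of $\pd^n\rho(e_\delta)$ and $\pd^n\gamma_\delta$ freely generate $\gr M$. Hence $M\cong D\cong M'$, and this defines $\theta$.

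The difference $d(x)=(\theta\otimes1)\rho(x)-\rho'(x)$ vanishes on $\fn$. It satisfies $\rho'(e)_{(n)}d(x)=\delta_{n,0}\,d([e,x])$ for $e\in\fn$, $n\geq0$. For $h\in\fh$, Lemma \ref{L3} gives $d(h)\in\pi$. But $d(h)$ lies in $M'$ and has dimension one, so it is zero. For negative root vectors, Lemma \ref{L3} and induction on the height give $d=0$.
\end{proof}

For each $\nu$ choose an ordering that begins with $\nu$. By Lemma \ref{L4} we may regard all the $W_\nu$ as subalgebras of a single free field algebra:
\begin{equation}\label{chain}
V(\fa)\subset W_\nu\subset W=M\otimes\pi\qquad(\nu\in\Sigma).
\end{equation}
Write $\gr W=\cO_\infty(X)$. The coordinate ring $\cO(X)$ is the part on which dimension equals filtration degree, and similarly for $X_\nu$. So the associated graded maps of (\ref{chain}) are pullbacks by morphisms $X\to X_\nu\to\fa$. These have generically invertible differentials, and the graded maps are injective.

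\section{Image of the realization}

\begin{Theorem}\label{T1}
Let $\Sigma$ be one of the sets (\ref{bases}). For every $k\in\C$,
\[
V(\fg_\Sigma)=\bigcap_{\nu\in\Sigma}W_\nu .
\]
In particular, the image of the $D(2,1;\alpha)$ current algebra is $W_{\eta_1}\cap W_{\eta_2}\cap W_{\eta_3}$.
\end{Theorem}

The proof removes poles by a codimension two argument, in the spirit of the Kac construction of the center of $U(\fg)$ \cite{Gor}.

\begin{proof}
\emph{Step 1.} Let $\fa=\fg_\Sigma$, with even part $\bar\fa$, and let $K=\C(\bar\fa)$. We claim:
\begin{itemize}
\item[(a)] the subfields $\C(\bar X_\nu)$ of $\C(\bar X)$ have intersection $K$;
\item[(b)] the sets $\mu_\nu(U_\nu)$ cover $\bar\fa$ outside a closed set of codimension at least two.
\end{itemize}
Let $x_i$ be the component of $x\in\bar\fa$ in the $i$th copy of $sl_2$. Put $d_i=-\det x_i$, and let $c_i$ be the lower left entry of $x_i$. Writing $x_i=e^{-\ad\gamma}\xi$, with $\gamma$ strictly upper triangular and $\xi$ lower triangular, amounts to choosing an eigenline of $x_i$ other than $\C(1,0)^t$. The diagonal of $\xi$ is then $(\lambda_i,-\lambda_i)$ with $\lambda_i^2=d_i$. If $d_i\neq0$ at least one sign of $\lambda_i$ is available, and if $c_id_i\neq0$ both are.

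Let $\Sigma=\{\eta_1,\eta_2,\eta_3\}$ and $\nu=\eta_i$. The roots of $\fu$ are $2\ve_j$, $2\ve_l$ and $\pm\ve_i+\ve_j+\ve_l$. A point of $\bar X_\nu$ is therefore an element $x$ with available choices of eigenlines for $x_j$ and $x_l$. It is good exactly when
\begin{equation}\label{good}
\lambda_j\lambda_l\big((\lambda_j+\lambda_l)^2-d_i\big)\neq0 .
\end{equation}
Thus $\C(\bar X_{\eta_i})=K(\sqrt{d_j},\sqrt{d_l})$. The $d_i$ are nonproportional irreducible polynomials, so $K(\sqrt{d_1},\sqrt{d_2},\sqrt{d_3})$ has Galois group $\mathbb{Z}_2^3$ over $K$. This gives (a).

For (b) put
\[
\Pi=\prod_{\pm,\pm}(\lambda_1\pm\lambda_2\pm\lambda_3)=d_1^2+d_2^2+d_3^2-2(d_1d_2+d_2d_3+d_3d_1).
\]
The seven polynomials $c_i,d_i,\Pi$ are pairwise coprime. So it suffices to cover the points $x$ where at most one of them vanishes. Choose $i$ with $d_jd_l\neq0$. If $\Pi\neq0$, any available signs satisfy (\ref{good}). If $\Pi=0$, all signs are available. One choice then satisfies (\ref{good}), because $(\lambda_j+\lambda_l)^2\neq(\lambda_j-\lambda_l)^2$.

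Now let $\Sigma=\{-\eta_j,2\ve_i\}$. Then $x_j$ and $x_l$ are diagonal, and $\bar\fa$ has coordinates $x_i,\lambda_j,\lambda_l$. For $\nu=-\eta_j$ the roots of $\fu$ are the odd roots $\pm\ve_i+\ve_j-\ve_l$. Hence $\bar X_\nu=\bar\fa$, which gives (a), and the good points are those with $d_i\neq(\lambda_j-\lambda_l)^2$. For $\nu=2\ve_i$ a point is good when $\lambda_i(\lambda_i+\lambda_j-\lambda_l)\neq0$. If $c_id_i\neq0$, one sign of $\lambda_i$ achieves this. Since $c_id_i$ and $d_i-(\lambda_j-\lambda_l)^2$ are coprime, (b) follows.

\emph{Step 2.} We show that $\bigcap_\nu\gr W_\nu=\gr V(\fa)$. Let $f$ be in the intersection. By Lemma \ref{L2} with $Y=\fa$, we can expand $f$ uniquely in a monomial basis of $R$, with coefficients in $\C(\bar X)$. By the compatibility in that lemma, each coefficient $g$ lies in $\cO(U_\nu)$ for every $\nu$. By (a), $g=g_1/g_2$ with coprime polynomials $g_1,g_2$ on $\bar\fa$.

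Suppose $g_2$ is not constant. Then the set $\{g_2=0,\ g_1\neq0\}$ has codimension one, so by (b) it meets some $\mu_\nu(U_\nu)$. This contradicts the identity $g_1=g_2g$ of regular functions on $U_\nu$. Hence every coefficient is a polynomial, and $f\in\cO(\bar\fa)\otimes R=\gr V(\fa)$.

\emph{Step 3.} Let $u\in\bigcap_\nu W_\nu$ be nonzero. Since $\gr W_\nu\to\gr W$ is injective, the symbol of $u$ lies in every $\gr W_\nu$. By Step 2 it is the symbol of some $u'\in V(\fa)$. Then $u-u'$ lies in the intersection and has lower filtration degree. Induction on this degree completes the proof.
\end{proof}

\section{Screening operators at the critical level}

From now on $k=0$. Let $b_i\in\fh$ be dual to $\eta_i$ under the invariant form. Then $\pi=\C[\pd^nb_i]$ is commutative. Consider the following basis of an auxiliary copy of $sl_2$:
\begin{equation}
H_1=\begin{pmatrix}-1&0\\-2&1\end{pmatrix},\qquad
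H_2=\begin{pmatrix}-1&2\\0&1\end{pmatrix},\qquad
H_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
It satisfies $[H_i,H_j]=-2(H_i+H_j)$. Define elements of $\pi\otimes sl_2$ by
\begin{equation}\label{vA}
v=\sum_i\sigma_ib_iH_i,\qquad A=\sum_ia_i\sigma_ib_iH_i,\qquad v_n=(\pd+\ad A)^nv,
\end{equation}
where $a_i=(\sigma_l-\sigma_j)/(6\sigma_1\sigma_2\sigma_3)$. The relation $\sigma_1+\sigma_2+\sigma_3=0$ gives
\begin{equation}\label{aij}
a_i-a_j=\frac1{2\sigma_i\sigma_j}.
\end{equation}
Since $v_n-\pd^nv$ involves only derivatives of order less than $n$, the components of $v_0,v_1,\dots$ freely generate $\pi$. We may therefore define derivations $Q_1,Q_2,Q_3$ of $\pi$ by
\begin{equation}
Q_i\,v_n=[v_n,H_i]\qquad(n\geq0).
\end{equation}
They obey $[Q_i,Q_j]=-2(Q_i+Q_j)$, so they span a copy of $sl_2$. They take the place of the screening charges in the following sense.

\begin{Theorem}\label{T2}
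At $k=0$, the realization $\rho$ with simple roots $\eta_1,\eta_2,\eta_3$ maps the center of $V(\fg)$ isomorphically onto
\[
\pi^{sl_2}=\ker Q_1\cap\ker Q_2\cap\ker Q_3\subset\pi .
\]
\end{Theorem}

For a short set $\Sigma$, let $Z_\Sigma$ be the image under $\rho$ of the center of $V(\fg_\Sigma)$. Central elements have weight zero, so $Z_\Sigma\subset\pi$ by Lemma \ref{L3}. Conversely, $\pi$ is central in $W$ and $\rho$ is injective. Hence
\begin{equation}\label{Zpi}
Z_\Sigma=\pi\cap\rho(V(\fg_\Sigma)).
\end{equation}
By Lemma \ref{L4} this does not depend on the ordering. Applying (\ref{Zpi}) to $\Sigma\setminus\nu$ gives $\pi\cap W_\nu=Z_{\Sigma\setminus\nu}$. Theorem \ref{T1} therefore yields
\begin{equation}\label{Zcap}
Z_{\{\eta_1,\eta_2,\eta_3\}}=\bigcap_{i=1}^3Z_{\{\eta_j,\eta_l\}},\qquad
Z_{\{-\eta_j,2\ve_i\}}=Z_{\{-\eta_j\}}\cap Z_{\{2\ve_i\}} .
\end{equation}

Fix $i$ and use the following basis of $\fh$:
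\begin{equation}
p=b_j/\sigma_i,\qquad q=b_l/\sigma_i,\qquad y=\sigma_ib_i-\sigma_jb_j-\sigma_lb_l .
\end{equation}
On $(p,q,y)$ the root $\eta_j$ takes the values $(0,1,0)$, and $\eta_l$ takes the values $(1,0,0)$. The coroot of $2\ve_i$ is $h=p+q$, and the kernel of $2\ve_i$ is spanned by $y$ and $q-p$.

The algebra $V(\fg_{\{2\ve_i\}})$ is the tensor product of the $sl_2$ current algebra at level $-2$ with the commutative algebra generated by $y$ and $q-p$. On the first factor $\rho$ is the usual Wakimoto realization. By the Feigin--Frenkel theorem for $sl_2$ \cite{FF92,Fre}, the image of its center is the differential algebra generated by $h^2-2\pd h$. Since
\[
h^2-2\pd h=4(pq-\pd p)+(q-p)^2-2\pd(q-p),
\]
we obtain
\begin{equation}\label{Zeven}
Z_{\{2\ve_i\}}=\langle\,y,\ q-p,\ pq-\pd p\,\rangle,
\end{equation}
where the brackets denote the differential algebra generated.

The next two lemmas concern $gl(1|1)$ and $gl(2|1)$, whose centers are known \cite{MM,Ad,AN}. We derive them in our coordinates, because we need their exact position in $\pi$. Let $r$ be the automorphism of the differential algebra $\pi[p^{-1}]$ given by
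\begin{equation}
r(p)=p,\qquad r(y)=y,\qquad r(q)=q+\pd p/p .
\end{equation}
This form of an odd reflection is familiar from the Gaudin model \cite{HMVY}.

\begin{Lemma}\label{L5}
Let $\rho_\pm$ be the realizations of $V(\fm)$, $\fm=\fg_{\{\eta_j\}}$, attached to $\{\pm\eta_j\}$. On the center, $\rho_+=r\rho_-$. Moreover $Z_{\{\eta_j\}}=\pi\cap r(\pi)$.
\end{Lemma}

\begin{proof}
Take root vectors $e,f$ of $\eta_j,-\eta_j$ with $[e,f]=p$. Invariance gives $\kappa_\fm(e,f)=\kappa_\fm(q,p)=0$. Write the fermionic pair $(\beta,\gamma)$ as $(\psi,\psi^*)$ for $\rho_+$ and as $(\psi^*,\psi)$ for $\rho_-$. Both maps fix $p$ and $y$, and
\[
\rho_\pm(q)=q+\nord{\psi\psi^*},\qquad
\rho_+:(e,f)\mapsto(\psi,\,p\psi^*),\qquad
\rho_-:(e,f)\mapsto(p\psi,\,\psi^*).
\]
Extend $r$ to $M\otimes\pi[p^{-1}]$ by $\psi\mapsto p^{-1}\psi$ and $\psi^*\mapsto p\psi^*$. This preserves the OPEs. By Wick's theorem it sends $\nord{\psi\psi^*}$ to $\nord{\psi\psi^*}-\pd p/p$. Thus $r\rho_-=\rho_+$ on generators, and hence everywhere. In particular $Z_{\{\eta_j\}}\subset\pi\cap r(\pi)$.

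For the converse, adjoin an invertible element $E$ with $\pd E=qE$, and put $\xi_+=pE$, $\xi_-=E^{-1}$. The elements $\pd^n\xi_\pm$ and $\pd^ny$ are algebraically independent, by triangularity. Let $B$ be the polynomial ring they generate, graded by the power of $E$. We have
\[
p=\xi_+\xi_-,\qquad q=-\pd\xi_-/\xi_-,\qquad r(q)=\pd\xi_+/\xi_+ .
\]
So $\pi\cap r(\pi)$ lies in the degree zero part $B_0$ of $B[\xi_-^{-1}]\cap B[\xi_+^{-1}]=B$. As a differential algebra, $B_0$ is generated by $y$ and the elements $\xi_+\pd^n\xi_-=p\,(\pd-q)^n1$.

It remains to show that these elements lie in the image of $\rho_+$. From $(\nord{\psi\psi^*})_{(-1)}\psi=\pd\psi$ we get
\[
\big(\pd-\rho_+(q)_{(-1)}\big)(F\psi)=\big((\pd-q)F\big)\psi\qquad(F\in\pi).
\]
Hence the image contains $\big((\pd-q)^n1\big)\psi$. The zero mode of this field sends $p\psi^*$ to $p\,(\pd-q)^n1$. Now apply (\ref{Zpi}).
\end{proof}

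The elements
\[
p_n=(\pd+q-p)^np,\qquad q_n=(\pd-q+p)^nq,\qquad y_n=\pd^ny\qquad(n\geq0)
\]
freely generate $\pi$. Give them \emph{charges} $1,-1,0$ respectively. If $F$ has charge $m$, then so does $\big(\pd+m(q-p)\big)F$, by the Leibniz rule.

\begin{Lemma}\label{L6}
$Z_{\{\eta_j,\eta_l\}}$ is the charge zero part of $\pi$.
\end{Lemma}

\begin{proof}
Removing $\eta_l$ from $\{\eta_j,\eta_l\}$ and removing $2\ve_i$ from $\{-\eta_j,2\ve_i\}$ define the same grading. So they define the same map into $M_\nu\otimes V(\fm)$. By (\ref{Zpi}), this map sends a central element to $1\otimes z$ with $z$ central in $V(\fm)$. The two free field images of that element are $\rho_+(z)$ and $\rho_-(z)$. Lemma \ref{L5} and (\ref{Zcap}) now give
\[
Z_{\{\eta_j,\eta_l\}}=r\big(Z_{\{-\eta_j,2\ve_i\}}\big)
=\pi\cap r(\pi)\cap r\big(Z_{\{2\ve_i\}}\big)=\pi\cap r\big(Z_{\{2\ve_i\}}\big).
\]
By (\ref{Zeven}), $r(Z_{\{2\ve_i\}})=\langle y,\,p_1/p,\,pq\rangle$. The charge zero part of $\pi[p^{-1}]$ is stable under $\pd$ and is generated as an algebra by the $y_n$, $p_n/p$ and $pq_n$. The identities
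\[
\pd\Big(\frac{p_n}p\Big)=\frac{p_{n+1}}p-\frac{p_1}p\,\frac{p_n}p,\qquad
\pd(pq_n)=pq_{n+1}+\frac{p_1}p\,pq_n
\]
show by induction that it equals $\langle y,\,p_1/p,\,pq\rangle$. Intersecting with $\pi$ proves the lemma.
\end{proof}

The three values of $i$ give three different charge gradings of $\pi$. The point of (\ref{vA}) is that all three become linear in the single set of variables $v_n$.

\begin{proof}[Proof of Theorem \ref{T2}]
Put $N_i=H_j+H_l$ for each $i$. Then $[H_i,N_l]=-2N_l$ and $[H_i,N_j]=2N_j$. Fix $i$. By (\ref{aij}), $A-a_iv=-\frac12pH_j+\frac12qH_l$. In the basis $N_l,H_i,N_j$ we thus have
\begin{align*}
v&=\sigma_i\sigma_j\,p\,N_l+y\,H_i+\sigma_i\sigma_l\,q\,N_j,\\
A&=\tfrac12(p-q)H_i+A',\qquad A'=a_iv-\tfrac12p\,N_l+\tfrac12q\,N_j .
\end{align*}
Call an element of $\pi\otimes sl_2$ \emph{balanced} if its coefficients of $N_l,H_i,N_j$ have charges $1,0,-1$. Balanced elements form a Lie subalgebra, which contains $v$ and $A'$.

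The operator $\pd+\frac12(p-q)\ad H_i$ acts on the three coefficients as $\pd+m(q-p)$ with $m=1,0,-1$. It therefore preserves balanced elements, and so does $\pd+\ad A$. Hence every $v_n$ is balanced.

By definition, $Q_i$ multiplies the three coefficients of $v_n$ by $2,0,-2$. These coefficients generate $\pi$, so $Q_i$ is twice the charge operator. Lemma \ref{L6} gives $Z_{\{\eta_j,\eta_l\}}=\ker Q_i$, and the theorem follows from (\ref{Zcap}).
\end{proof}

\section{Higher Sugawara fields}

Let $Z$ be the center of $V(\fg)$ at $k=0$, identified with its image in $\pi$.

\begin{Theorem}\label{T3}
\begin{itemize}
\item[(a)] $Z$ is generated as an algebra by the fields
\[
\tr(v_mv_n),\qquad \tr\big(v_m[v_n,v_s]\big)\qquad(m,n,s\geq0),
\]
of dimensions $m+n+2$ and $m+n+s+3$. As a graded differential algebra, $Z$ is isomorphic to the algebra of $SO(3)$-invariant differential polynomials of a $\C^3$-valued field of dimension one. In particular it is independent of $\alpha$.
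\item[(b)] The character of $Z$ is
\begin{equation}\label{char}
\frac{\sum_{n\geq1}(-1)^{n-1}t^{n(n-1)/2}(1-t^n)^2}{\prod_{n\geq1}(1-t^n)^3}
=1+t^2+t^3+3t^4+3t^5+8t^6+\cdots .
\end{equation}
\item[(c)] Every minimal homogeneous generating set of the differential algebra $Z$ is counted, by dimension, by
\begin{equation}\label{gens}
\frac{t^2}{1-t^2}+\frac{t^6}{(1-t^2)(1-t^3)}=t^2+t^4+2t^6+2t^8+t^9+2t^{10}+\cdots .
\end{equation}
\end{itemize}
\end{Theorem}

\begin{proof}
(a) By Theorem \ref{T2}, $Z$ is the ring of $SO(3)$-invariants of the vectors $v_n\in sl_2\cong\C^3$. Weyl's first fundamental theorem \cite{Weyl} says that this ring is generated by scalar and triple products. Let $\pd'$ be the derivation of $\pi$ with $\pd'v_n=v_{n+1}$. Since $\pd v_n=v_{n+1}+[v_n,A]$, we have $\pd=\pd'+\sum_ia_i\sigma_ib_iQ_i$. So $\pd=\pd'$ on $Z$, which gives the isomorphism.

(b) The character of the invariants is the constant term in $z$ of
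\[
(1-z)\prod_{n\geq1}\frac1{(1-t^n)(1-zt^n)(1-z^{-1}t^n)} .
\]
We use the classical expansion (see \cite{Gar})
\[
\prod_{n\geq1}\frac{(1-t^n)^2}{(1-zt^n)(1-z^{-1}t^n)}=(1-z)\sum_{m\in\mathbb{Z}}\frac{(-1)^mt^{m(m+1)/2}}{1-zt^m}.
\]
After multiplication by $1-z$, the terms $m=n-1$ and $m=-n$ together have constant term $(-1)^{n-1}t^{n(n-1)/2}(1-2t^n+t^{2n})$. Summing over $n\geq1$ gives (\ref{char}).

(c) Let $Z_+$ be the part of positive dimension. Minimal generators correspond to a basis of $Z_+/(Z_+^2+\pd Z_+)$. Grade $Z$ also by polynomial degree in the $v_n$; this degree is preserved by $\pd$. By (a), $Z_+^2$ is exactly the part of degree $\geq4$.

Let $L$ be a graded space with one basis vector in each dimension $1,2,\dots$. The invariants of degrees $2$ and $3$ are $S^2L$ and $\Lambda^3L$, with characters
\[
\frac{t^2}{(1-t)(1-t^2)},\qquad \frac{t^6}{(1-t)(1-t^2)(1-t^3)} .
\]
The map $\pd$ is injective on these spaces, so passing to its cokernel multiplies each character by $1-t$. This gives (\ref{gens}).
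\end{proof}

For example, $v_1=\sum_i(\sigma_i\,\pd b_i\,H_i-b_jb_lN_i)$, and the first two generators are
\begin{align*}
\tfrac12\tr v_0^2&=\sum_i\big(\sigma_i^2b_i^2-2\sigma_j\sigma_l\,b_jb_l\big),\\
\tfrac12\tr v_1^2&=\sum_i\big(\sigma_i^2(\pd b_i)^2-2\sigma_j\sigma_l\,\pd b_j\,\pd b_l+4\sigma_i\,b_jb_l\,\pd b_i\big)-4b_1b_2b_3(b_1+b_2+b_3).
\end{align*}
The first spans the dimension two part of $Z$. It is therefore proportional to the Sugawara field, that is, to the value at $k=0$ of $kT(z)$, where $T$ is the energy-momentum tensor of \cite{Chen}.

Molev, Nurcombe and Ragoucy \cite[Conjecture 2.4]{MNR} conjectured that the critical-level center for $osp(2m|2n)$ is generated, as a differential algebra, by certain vectors $\Phi_2,\Phi_4,\dots$ of dimensions $2,4,\dots$ and one vector of Pfaffian type. Liu, Molev and Zhang \cite{LMZ} constructed the latter, which has dimension $m(2n+1)$, and restated the conjecture with it.

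\begin{Corollary}
The differential algebra $Z$ is not finitely generated, and it is not generated by elements of even dimension. In particular the above conjecture is false for $osp(4|2)$.
\end{Corollary}

\begin{proof}
The series (\ref{gens}) is infinite and contains $t^9$. For $osp(4|2)=D(2,1;1)$ the Pfaffian-type vector has dimension $6$, so all the proposed generators have even dimension.
\end{proof}

\section{Discussions}

We have described the free field image of $\widehat{D(2,1;\alpha)}_k$ with no restriction on $k$, and used this description to find the whole center at $k=0$. Each of the three $gl(2|1)$ subalgebras imposes invariance under one charge. The defining relation $\sigma_1+\sigma_2+\sigma_3=0$ of $D(2,1;\alpha)$ is exactly the condition for (\ref{aij}) to be solvable, and this is why the three charges close on $sl_2$.

Two questions are not treated here. The first is to find the exact set of nonzero levels at which the screening charges of the first kind cut out the subalgebra of Theorem \ref{T1}. The second is to compute the Poisson bracket that $Z$ inherits from the deformation in $k$. In view of \cite{FS}, we expect it to be that of the classical coset of \cite{BFH}, with the ratio of the two levels determined by $\alpha$.

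\end{document}
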